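\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ls}{\Lambda_{\mathrm{sph}}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\title{Existence, quantization and uniqueness of slow bubbles for conformal metrics with sign-changing $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the prescribed $Q$-curvature equation
$$P_gu+Q_g=(f+\lambda)e^{nu},\qquad \max f=0,\quad \lambda\downarrow0,$$
on a closed manifold of even dimension $n\ge4$, where $P_g\ge0$ has only constants in its kernel. It has been an open question whether solutions can blow up along ``slow bubbles'', that is, along normal conformal metrics on $\R^n$ with sign-changing $Q$-curvature. We determine the blow-up of all solutions, with no energy or volume assumption. In dimension four, if the maxima of $f$ are non-degenerate and $\int Q_g\le12\pi^2$, then every bubble is slow and carries total curvature exactly $12\pi^2$, and every nonempty set of maxima is a blow-up set. We also classify the isotropic model: for each $\Lambda\in[12\pi^2,16\pi^2)$, the equation $\Delta^2v=(1-|x|^2)e^{4v}$ on $\R^4$ has exactly one normal solution of total curvature $\Lambda$, and this solution is radial. This settles the quadratic case of a problem of Hyder and Martinazzi.
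\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of even dimension $n\ge4$, and let $P=P_g$ be its critical GJMS operator \cite{GJMS}, which for $n=4$ is the Paneitz operator. It is self-adjoint, it annihilates constants, and it differs from $(-\Delta_g)^{n/2}$ by an operator of order at most $n-2$. The metric $e^{2u}g$ has $Q$-curvature $K$ precisely when $Pu+Q_g=Ke^{nu}$. We always assume that
\begin{equation}\label{P}
P\ge0,\qquad \ker P=\{\text{constants}\}.
\end{equation}
This holds for flat tori, for round spheres, and for four-manifolds with positive Yamabe invariant and nonnegative total $Q$-curvature \cite{Gu}.

When $K\le0$ the problem is convex. We are interested in the moment at which $K$ starts to change sign, so we consider
\begin{equation}\label{eq}
Pu+q=(f+\lambda)e^{nu}\quad\text{on }M,\qquad \kappa:=\int_Mq,
\end{equation}
with $\lambda>0$ small. Here $q$ is any smooth function, the geometric case being $q=Q_g$. Solutions are continuous distributional solutions, hence of class $C^{n-1}$. The function $f\le0$ is continuous, its zero set $Z$ is finite and nonempty, and $f\in C^1(M\setminus Z)$. For some $p>0$, in normal coordinates at each $a\in Z$, we require
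\begin{equation}\label{f}
f=-H_a+o(|x|^p),\qquad \nabla f=-\nabla H_a+o(|x|^{p-1}),
\end{equation}
where $H_a\in C^1(\R^n\setminus\{0\})$ is positive and homogeneous of degree $p$. Non-degenerate maxima correspond to $p=2$.

The set $\{f+\lambda>0\}$ has size $\lambda^{1/p}$. At this scale, \eqref{eq} formally becomes
\begin{equation}\label{lim}
(-\Delta)^{n/2}v=(1-H)e^{nv}\quad\text{in }\R^n,\qquad \Lambda:=\int_{\R^n}(1-H)e^{nv}dx,
\end{equation}
with $H=H_a$. We set
$$\Ls:=(n-1)!\,|S^n|,\qquad \gamma:=\frac{\Ls}2,\qquad \beta:=1+\frac pn,\qquad \Lambda_*:=\beta\gamma .$$

\begin{definition}[Normal solutions]
A continuous function $v$ is a normal solution of \eqref{lim} if $(1-H)e^{nv}\in L^1(\R^n)$ and
$$v(x)=v(0)+\frac1\gamma\int_{\R^n}\log\left(\frac{|y|}{|x-y|}\right)(1-H(y))e^{nv(y)}dy .$$
A normal solution which arises as a blow-up limit of \eqref{eq} is called a slow bubble.
\end{definition}

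On surfaces, F. Borer, L. Galimberti and M. Struwe \cite{BGS} proved that suitable solutions of \eqref{eq} develop either round spheres, at a scale much smaller than $\sqrt\lambda$, or slow bubbles. Struwe \cite{S1} then excluded the second alternative, and M. del Pino and C. Rom\'an \cite{dPR} constructed solutions with spheres at prescribed maxima. In dimension four the same dichotomy was obtained, for special sequences of variational solutions, by Galimberti \cite{Ga} when $\kappa<0$ and by Q. A. Ng\^o and H. Zhang \cite{NZ} when $\kappa=0$. In those works neither alternative could be excluded.

This motivated the study of \eqref{lim} in $\R^4$. Struwe \cite{S2} ruled out slow bubbles for quartic $H$. A. Hyder and L. Martinazzi \cite{HM} showed that for $H=|x|^p$ normal solutions exist if and only if $\Lambda_*\le\Lambda<\Ls$, and C. Bernardini \cite{Be} constructed and described the non-normal solutions. Back on closed manifolds, M. Li \cite{Li} proved in the null case that least energy solutions form one round sphere if some maximum of $f$ is flat up to order $n-1$. To our knowledge, it has remained open whether slow bubbles ever occur, and which alternative holds at a non-degenerate maximum. Our first theorem answers both questions.

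\begin{theorem}\label{t1}
Assume \eqref{P} and \eqref{f}, and let $u_j$ be arbitrary solutions of \eqref{eq} with $\lambda=\lambda_j\downarrow0$. After passing to a subsequence, there is a set $S\subset Z$ for which one of the following holds.
\begin{itemize}
\item[(i)] $S=\emptyset$, $\kappa<0$, and $u_j$ converges uniformly to the unique solution of \eqref{eq} with $\lambda=0$.
\item[(ii)] $S\ne\emptyset$ and $\kappa\le|S|\Ls$. Setting
\begin{equation}\label{mass}
\Lambda:=\min\big\{\Ls,\ \max\{\Lambda_*,\kappa/|S|\}\big\},
\end{equation}
we have $u_j\to u_\infty$ locally uniformly in $M\setminus S$, where $u_\infty\equiv-\infty$ if $\kappa=|S|\Lambda$ and $u_\infty$ is finite otherwise. Moreover,
$$(f+\lambda_j)e^{nu_j}\rightharpoonup\Lambda\sum_{a\in S}\delta_a+fe^{nu_\infty},\qquad
\lambda_j\int_Me^{nu_j}\to|S|\Lambda\Big(1+\frac np\Big(1-\frac\Lambda\Ls\Big)\Big).$$
For $a\in S$, let
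$$v_j(x):=u_j\big(\exp_a(\lambda_j^{1/p}x)\big)+\frac\beta p\log\lambda_j .$$
If $\Lambda<\Ls$, then $v_j$ converges locally uniformly to a normal solution of \eqref{lim} with $H=H_a$ and total curvature $\Lambda$. If $\Lambda=\Ls$, then $e^{nv_j}\rightharpoonup\Ls\delta_0$.
\end{itemize}
\end{theorem}

Thus for $p<n$ all bubbles are slow unless $\kappa$ is a positive integer multiple of $\Ls$, while for $p\ge n$ no bubble is slow. In the setting of \cite{Ga,NZ}, namely $n=4$, $p=2$ and $\kappa\le0$, the outcome is the opposite of the two-dimensional one. Spheres never form, each bubble carries curvature $12\pi^2$ instead of $16\pi^2$, and the volume is asymptotic to $18\pi^2|S|/\lambda$.

Apart from the borderline case $\kappa=|S|\Ls$, we can realize every set $S$ allowed by Theorem \ref{t1}.

\begin{theorem}\label{t2}
Assume \eqref{P} and \eqref{f}, and let $S\subset Z$ satisfy $\kappa<|S|\Ls$. For every small $\lambda>0$ there is a solution $u^S_\lambda$ of \eqref{eq} such that, along any sequence $\lambda_j\downarrow0$, the set given by Theorem \ref{t1} is $S$. In particular, there are at least $2^{|Z|}$ solutions if $\kappa<0$, and at least $2^{|Z|}-1$ if $0\le\kappa<\Ls$.
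\end{theorem}

The entire solutions of \cite{HM} are found among radial functions, whereas the Hessian at a generic maximum is not isotropic. The two theorems above remove this restriction.

\begin{corollary}\label{c}
Let $H\in C^1(\R^n\setminus\{0\})$ be positive and homogeneous of degree $p\in(0,n)$. Then \eqref{lim} has a normal solution for every $\Lambda\in[\Lambda_*,\Ls)$.
\end{corollary}

Hyder and Martinazzi asked whether normal solutions with $H=|x|^p$ in $\R^4$ are radial, whether they are determined by $\Lambda$, and whether their upper bound at infinity for $\Lambda=\Lambda_*$ is an equality. We answer these questions for the exponent that comes from non-degenerate maxima.

\begin{theorem}\label{t3}
For every $\Lambda\in[12\pi^2,16\pi^2)$, the equation
\begin{equation}\label{quad}
\Delta^2v=(1-|x|^2)e^{4v}\quad\text{in }\R^4
\end{equation}
has exactly one normal solution with total curvature $\Lambda$. It is radially symmetric, and for $\Lambda=12\pi^2$ it satisfies
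\begin{equation}\label{cusp}
v(x)=-\frac32\log|x|-\frac12\log\log|x|+\frac14\log2+o(1),\quad\text{as }|x|\to\infty .
\end{equation}
\end{theorem}

The main difficulty in Theorem \ref{t1} is to bound $\int|f+\lambda|e^{nu}$. In \cite{BGS,Ga,NZ} such a bound comes from the monotonicity trick, which applies only to selected solutions. For second order equations one can use moving planes near the zero set of the curvature (see \cite{CL,DLR}), but this relies on the maximum principle. We instead estimate the energy of a mollification of the curvature measure and insert it in a Pohozaev identity through a commutator estimate. The latter idea is borrowed from the modulated energy method for Coulomb gases \cite{Se}. Pohozaev identities are used in the integral form of X. Xu \cite{X}.

For Theorem \ref{t3}, the moving plane arguments of \cite{Lin,CLO} break down where the curvature is negative. We apply them only to the positive part of the curvature, and we control the negative part by an energy inequality for angular derivatives. Each part then bounds the asymmetry of the other, and the product of the two constants is less than one. Uniqueness follows from a transport inequality in the spirit of \cite{Mc,CC}.\\

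\textbf{Open problem} Does the symmetry and uniqueness statement of Theorem \ref{t3} hold for $H=|x|^p$ with $p\ne2$? Does uniqueness hold for anisotropic quadratic forms $H$? Our proof covers neither case.

\section{A priori estimates}\label{s2}

In Sections \ref{s2}--\ref{s4}, $\lambda$ is small. We allow a constant to be added to $q$, so that $\kappa$ becomes a parameter. A bar denotes the mean over $M$, and we write
$$K=f+\lambda,\quad s=\lambda^{1/p},\quad L=\log\frac1s,\quad \rho=\frac1\gamma Ke^{nu},\quad T=\int_M|\rho|,\quad Y=\frac\lambda\gamma\int_Me^{nu}.$$
Let $d_Z$ be the distance from $Z$. By \eqref{f} there is $C_0>1$ such that
\begin{equation}\label{K}
K\le-\lambda\quad\text{and}\quad C^{-1}d_Z^p\le|K|\le Cd_Z^p\qquad\text{on }\{d_Z\ge C_0s/2\}.
\end{equation}

Let $G$ be the symmetric Green function with zero mean, normalized by $PG(\cdot,y)=\gamma(\delta_y-|M|^{-1})$. We denote the associated integral operator by the same letter. Then
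\begin{equation}\label{rep}
u=\bar u+G\rho-w,\qquad w:=Gq/\gamma,
\end{equation}
and $w$ does not depend on $\kappa$. The standard expansion of pseudodifferential kernels \cite[Chapter 7]{Ta} shows that $G$ is smooth off the diagonal and that, with $d=d(x,y)$,
\begin{equation}\label{G}
G+\log d\ \text{ is Lipschitz on }M\times M,\qquad |\nabla^2(G+\log d)|\le C/d\ \text{ near the diagonal}.
\end{equation}
The same holds for the Green function $G_0$ of $(-\Delta)^{n/2}$. Near the diagonal $\Delta_xG=-(n-2)d^{-2}+O(d^{-1})$, so $\Delta_xG\le C$ on $M\times M$.

\subsection{Pohozaev identities}

For a smooth vector field $X$, set $k_X(x,y)=X(x)\cdot\nabla_xG+X(y)\cdot\nabla_yG$. By \eqref{G} we have $|k_X|\le C\|X\|_{C^1}$ and $|\nabla k_X|\le C(X)/d$. Inserting \eqref{rep} in $\int\dv(\rho X)=0$ and symmetrizing, we get
\begin{equation}\label{poh}
\frac1\gamma\int(XK)e^{nu}+\int(\dv X-nXw)\rho+\frac n2\iint k_X(x,y)\rho(x)\rho(y)=0 .
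\end{equation}
This holds for any continuous $K\in W^{1,1}(M)$. Fix a smooth nonincreasing function $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{lemma}\label{lpoh}
Let $b\in M$ and let $r$ be small. Write $|x|=d(b,x)$ and $\chi_r=\chi(|x|/r)$, and let $X=\chi_r\,x$ in normal coordinates at $b$. Set
$$m=\int_{B_r(b)}\rho,\qquad A=\int_M\min\Big\{\frac{|x|}r,\frac r{|x|}\Big\}|\rho|,\qquad \mathcal R=A+A^2+|m|A+r(1+T)^2 .$$
Then
\begin{equation}\label{loc1}
\Big|\frac1\gamma\int(XK)e^{nu}+\frac n2m(2-m)\Big|\le C\mathcal R .
\end{equation}
If $b\in Z$ and $Y_r:=\frac\lambda\gamma\int\chi_re^{nu}$, then
\begin{equation}\label{loc2}
\Big|pY_r-\frac n2m(2\beta-m)\Big|\le C\mathcal R+\epsilon(r)(T+Y_r),
\end{equation}
where $\epsilon(r)$ depends only on $f$ and tends to $0$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $\omega$ be the weight in the definition of $A$, let $\mathbf1$ be the indicator of $B_r(b)$, and let $h(y)=(1-\mathbf1(y))X(y)\cdot\nabla_yG(b,y)$, so that $|h|\le C\omega$. We claim that
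$$|k_X(x,y)+\mathbf1(x)\mathbf1(y)-\mathbf1(x)h(y)-\mathbf1(y)h(x)|\le C\omega(x)\omega(y)+Cr .$$
We may assume $|x|\le|y|$. If $|y|<r$, then $k_X=-1+O(r)$. If $|x|\ge2r$, all terms vanish. If $r/2\le|x|\le|y|\le4r$, the claim follows from the boundedness of $k_X$. In the remaining case $|y|\ge r$ and $|x|\le\min\{2r,|y|/2\}$. Then both $X(x)\cdot\nabla_xG$ and $X(y)\cdot(\nabla_yG(x,y)-\nabla_yG(b,y))$ are $O(|x|/|y|)=O(\omega(x)\omega(y))$. This proves the claim.

Hence $\iint k_X\rho\rho=-m^2+O(\mathcal R)$. The second term of \eqref{poh} equals $nm+O(A+rT)$, which gives \eqref{loc1}. For \eqref{loc2} we use in addition $x\cdot\nabla K=pK-p\lambda+o(|f|)$ and $|f|\le|K|+\lambda$.
\end{proof}

We fix a small $r_0$ such that the balls $B_{4r_0}(a)$, $a\in Z$, are disjoint and $\epsilon(r_0)\le p/2$. Let $X_0$ be a smooth vector field equal to $-\frac2px$ near each point of $Z$. Near $Z$ we have $X_0K\ge|f|=\lambda-K$, so that $X_0K+C|K|\ge\lambda$ on $M$. By \eqref{poh},
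\begin{equation}\label{Y}
Y\le CT+C\Big|\iint k_{X_0}\rho\rho\Big|\le C(T+T^2).
\end{equation}

\subsection{A bound on the total absolute curvature}

Suppose that $\kappa\le\kappa_0$ and that $T\ge T_0$, with $T_0$ large depending on $\kappa_0$. Set
$$N=\frac T{\lambda s},\qquad \ell=\log N,\qquad \delta=N^{-5},\qquad \e=N^{-8},\qquad \mathcal L=\{|K|<\lambda N^{-4}\}.$$
By \eqref{f}, $|\nabla K|\le C\lambda/s$ on $\{|K|\le\lambda/2\}$. Together with \eqref{Y}, this gives
\begin{equation}\label{layer}
\int_{\mathcal L}|\rho|\le CN^{-2},\qquad \operatorname{dist}(M\setminus\mathcal L,\{K=0\})\ge4\delta .
\end{equation}
Let $\Theta=e^{\e^2\Delta}$. The kernels of $\Theta$ and $\Theta^2$ are symmetric probability kernels bounded by $C\e^{-n}e^{-d^2/(C\e^2)}$. With \eqref{G} this yields
\begin{equation}\label{heat}
|\Theta_x^2G|\le C\ell,\qquad |\Theta^2_xG-G|\le C\frac\e d,\qquad |\Theta_x\Theta_yk_{X_0}-k_{X_0}|\le C\min\Big\{1,\frac\e d\Big\}.
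\end{equation}
Since $\Delta_xG\le C$, we also have $\Theta_x^2G\le G+C\e^2$.

\begin{lemma}\label{energy}
We have $\|\Theta\rho-\bar\rho\|_{H^{-n/2}}^2\le CT\ell$, with $C$ independent of $\lambda$ and of $\kappa\le\kappa_0$.
\end{lemma}

\begin{proof}
By \eqref{P} it suffices to bound $E=\int\Theta\rho\,G\Theta\rho$. The operator $\Theta$ commutes with $G_0$, and $G-G_0$ has a Lipschitz kernel. Therefore
$$E=\int\rho\,\Theta^2G\rho+O(\e T^2)=\int\rho\,\Theta^2u-\frac\kappa\gamma\bar u+O(T).$$
By \eqref{Y}, $\int e^{nu}\le CN^2$, so Jensen's inequality gives $\Theta^2u\le C\ell$ and $\bar u\le C\ell$.

Let $M_-=\{K<0\}\setminus\mathcal L$. Since $2\int\rho^-=T-\kappa/\gamma$ is large, $\int_{M_-}\rho^-\ge1$. Hence $u\ge-C$ at some point of $M_-$. At that point $G\rho\le CT\ell$, by \eqref{layer} and because $G\ge-C$. It follows that $\bar u\ge-CT\ell$. As $-\gamma T\le\kappa\le\kappa_0$, we obtain $-\kappa\bar u\le CT\ell$. By \eqref{heat}, we also get $|\Theta^2u|\le CT\ell$.

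On $M_-$ we have $\Theta^2G\rho^+\ge G\rho^+-C\e T/\delta$ and $\Theta^2G\rho^-\le G\rho^-+C\e^2T$, so that $\Theta^2u\ge u-C$ there. Splitting $M$ into $\{K\ge0\}$, $M_-$ and a subset of $\mathcal L$, we find
$$\int\rho\,\Theta^2u\le CT\ell+\int_{M_-}\rho^-(C-u)+CN^{-2}T\ell\le CT\ell,$$
because $-ue^{nu}$ is bounded from above.
\end{proof}

\begin{prop}\label{apriori}
\emph{(a)} If $\kappa$ stays in a bounded set, all solutions of \eqref{eq} with $\lambda$ small satisfy $T+Y\le C$.

\emph{(b)} For fixed small $\lambda$, all solutions with $\kappa\le\kappa_0$ satisfy $T+Y\le C(\lambda)$.
\end{prop}

\begin{proof}
By \eqref{Y} it is enough to bound $T$, and we may assume $T\ge T_0$. In case (b), constants may depend on $\lambda$. Lemma \ref{energy} gives, for smooth $\psi$,
\begin{equation}\label{test}
\Big|\int\psi(\rho-\bar\rho)\Big|\le C\sqrt{T\ell}\,\|\psi\|_{H^{n/2}}+C\e T\|\nabla\psi\|_\infty .
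\end{equation}
In case (b), a fixed bump function supported in $\{K>0\}$ gives $-\kappa\le C\sqrt{T\ell}$. Hence in both cases $|\kappa|\le C\sqrt{T\ell}$ and $\|\Theta\rho\|_{H^{-n/2}}^2\le CT\ell$, and we may omit $\bar\rho$ from \eqref{test}.

\textbf{Step 1. Close pairs.} We show that
\begin{equation}\label{pairs}
\iint_{d(x,y)<\delta}|\rho(x)||\rho(y)|\le CT\ell .
\end{equation}
Pairs with $x\in\mathcal L$ contribute at most $CTN^{-2}$. Take a maximal $\delta$-separated set $\{z_i\}$ in $M\setminus\mathcal L$, and standard cutoffs $\psi_i$ equal to $1$ on $B_{2\delta}(z_i)$ and supported in $B_{3\delta}(z_i)$. By \eqref{layer}, $\rho$ has one sign on each support. The other pairs therefore contribute at most $\sum_i(\int\psi_i\rho)^2$. Bounded overlap and scaling give
$$\Big\|\sum a_i\psi_i\Big\|_{H^{n/2}}^2\le C\sum a_i^2,\qquad \sum|\psi_i-\Theta\psi_i|\le C\e/\delta .$$
By duality, $\sum(\int\psi_i\rho)^2\le C\|\Theta\rho\|_{H^{-n/2}}^2+C(\e T/\delta)^2$, which proves \eqref{pairs}.

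\textbf{Step 2. The commutator.} Let $\varphi=G\Theta\rho$, so that $P\varphi=\gamma(\Theta\rho-\bar\rho)$. Integration by parts gives
$$2\int P\varphi\,X_0\varphi=\int\varphi\,[P,X_0]\varphi-\int(\dv X_0)\varphi P\varphi ,$$
and $[P,X_0]$ has order at most $n$. Hence
$$\Big|\iint k_{X_0}\,\Theta\rho\,\Theta\rho\Big|=2\Big|\int\Theta\rho\,X_0\varphi\Big|\le C\|\Theta\rho\|_{H^{-n/2}}^2\le CT\ell .$$
By \eqref{heat} and \eqref{pairs}, replacing $\Theta\rho$ by $\rho$ changes the double integral by at most $CT\ell+C\e T^2/\delta$. So \eqref{Y} improves to $Y\le CT\ell$.

\textbf{Step 3. A logarithmic bound.} For $\eta\in(0,1/2)$ there is a cutoff $\psi$ equal to $1$ on $\{K\ge\eta\lambda\}$ and supported in $\{K>0\}$, with $|\nabla^i\psi|\le C(\eta s)^{-i}$. Its support has volume at most $Cs^n$, so $\|\psi\|_{H^{n/2}}\le C\eta^{-n/2}$. Take $\eta=c/\ell$ with $c$ small. Then
$$T=2\int\rho^+-\frac\kappa\gamma\le2\eta Y+2\int\psi\rho+C\sqrt{T\ell}\le\frac T2+C\ell^{(n+1)/2}\sqrt T .$$
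Since $\ell=\log T+(p+1)L$, we conclude that $T\le CL^{n+1}$ and $\ell\le CL$. This proves (b).

\textbf{Step 4. Choice of a scale.} In case (a), apply \eqref{test} to a cutoff which vanishes on $\{d_Z\le\sqrt s/2\}$ and equals $1$ on $\{d_Z\ge\sqrt s\}$. Its $H^{n/2}$ norm is bounded, so
$$\int_{\{d_Z\ge\sqrt s\}}|\rho|\le C\sqrt{TL}.$$
Let $A_a(r)$ be the quantity $A$ of Lemma \ref{lpoh} at $a\in Z$. For $r\in[s^{1/4},s^{1/8}]$, the set $\{d_Z<\sqrt s\}$ contributes at most $Cs^{1/8}T=o(1)$ to $A_a(r)$, as $\lambda\to0$. We have $\int_0^\infty\min\{t/r,r/t\}\,dr/r=2$ for all $t>0$. Averaging with respect to $dr/r$, we thus find $r$ in this interval with
$$\sum_aA_a(r)\le C\sqrt{T/L}+o(1).$$
Moreover $r(1+T)^2=o(1)$. Let $Y'$ be the sum over $a\in Z$ of the quantities $Y_r$. In \eqref{loc2} we absorb $|m|A$ by the term $m^2$, and get
$$Y'\le C+o(1)(T+Y').$$
Finally, $K\le\lambda$ implies $T=2\int\rho^+-\kappa/\gamma\le2Y'+C$. This proves (a).
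\end{proof}

\section{Asymptotic behavior}\label{s3}

We use the following form of the alternative of Brezis and Merle \cite{BM}.

\begin{lemma}\label{bm}
On a ball $\Omega\subset\R^n$, let $\rho_j=k_je^{nv_j}$ be bounded in $L^1$, with $k_j$ bounded in $L^\infty$ and $v_j$ continuous. Suppose that, locally uniformly,
$$v_j(x)=c_j-\int_\Omega\log|x-y|\rho_j(y)dy+O(1),\qquad c_j\le C .$$
Let $\rho_j^+\rightharpoonup\mu$ and $\Sigma=\{x:\mu(\{x\})\ge1\}$. Then $v_j-c_j$ is locally bounded in $\Omega\setminus\Sigma$. If $k_j\ge c>0$ near some point of $\Sigma$, then $c_j\to-\infty$.
\end{lemma}

\begin{proof}
Around a point outside $\Sigma$ there is a ball on which $\rho_j^+$ eventually has mass at most some $\theta<1$. By Jensen's inequality, $e^{n(v_j-c_j)}$ is bounded in $L^t$ on a smaller ball for $1<t<1/\theta$. The same is then true of $\rho_j$, and so its potential is bounded near the point.

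If $k_j\ge c$ near $z\in\Sigma$, then $e^{nv_j}$ is bounded in $L^1$ near $z$. On the other hand, every $L^1$ limit of $v_j-c_j$ is at least $-\log|x-z|-C$ there. Fatou's lemma forces $c_j\to-\infty$.
\end{proof}

For the degree argument of Section \ref{s4} we need a slightly larger family of curvatures. Let $J\subset Z$. Let $\zeta\ge0$ be a smooth function which equals $0$ on $B_{2r_0}(a)$ for $a\in J$, and $1$ on $B_{2r_0}(a)$ for $a\in Z\setminus J$. We now allow
$$K=f-\tau\zeta+\lambda,\quad \tau\in[0,1],\qquad\text{and we set}\qquad \mu_a(u)=\frac1\gamma\int_{B_{r_0}(a)}K^+e^{nu}.$$
Estimate \eqref{loc2} remains valid at the points of $J$.

\begin{prop}\label{blow}
Let $u_j$ be solutions with parameters $\lambda_j\to0$, $\tau_j\to\tau$ and $\kappa_j\to\kappa$. Assume that $T_j\le C$, and that $\mu_a(u_j)\le1/2$ for $a\in Z\setminus J$. Then, along a subsequence, there is $S\subset J$ such that:
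\begin{itemize}
\item[(a)] $\bar u_j\le C$, and $u_j-\bar u_j$ converges locally uniformly in $M\setminus S$;
\item[(b)] $\mu_a(u_j)\to0$ for $a\in Z\setminus S$, while $1<\lim\mu_a(u_j)\le n\beta^2/(2p)$ for $a\in S$;
\item[(c)] if $S\ne\emptyset$, statement (ii) of Theorem \ref{t1} holds with $f-\tau_j\zeta$, respectively $f-\tau\zeta$, in place of $f$;
\item[(d)] if $\kappa<|S|\Ls$, then $\bar u_j=O(L_j)$.
\end{itemize}
\end{prop}

\begin{proof}
We pass to subsequences freely and write $s=s_j$, $L=L_j$. By \eqref{rep}, $u_j-\bar u_j$ is bounded in $L^1$. Jensen's inequality on a fixed ball where $K_j\le-c$ then gives $\bar u_j\le C$. In Steps 1--3 we fix $a\in J$.

\textbf{Step 1. The neck.} Define
$$m_j(r)=\int_{B_r(a)}\rho_j,\qquad \phi_j(r)=\bar u_j+\beta\log r-\int_M\log\max\{r,d(a,y)\}\,\rho_j(y).$$
Then $r\phi_j'=\beta-m_j$ and $\phi_j(r_0)=\bar u_j+O(1)$. By \eqref{rep},
\begin{equation}\label{uphi}
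u_j(x)+\beta\log r=\phi_j(r)+\int_M\log\frac{\max\{r,d(a,y)\}}{d(x,y)}\,\rho_j(y)+O(1).
\end{equation}
Let $C_0s\le r\le r_0$ and $r\le d(a,x)\le2r$. The logarithm in \eqref{uphi} is bounded from below for all $y$, and from above for $y$ in the support of $\rho_j^+$. Its mean in $x$ over the annulus is bounded. So the integral is bounded from above and has bounded mean. By \eqref{K} and Jensen's inequality,
\begin{equation}\label{neck}
C^{-1}e^{n\phi_j(r)}\le m_j(r)-m_j(2r)\le Ce^{n\phi_j(r)},\qquad C_0s\le r\le r_0 .
\end{equation}
In particular $\phi_j\le C$ on $[s,r_0]$. Note also that $m_j$ decreases on $[C_0s,r_0]$.

\textbf{Step 2. No curvature is lost in the neck.} Let $v_j(x)=u_j(\exp_a(sx))+\beta\log s$. By \eqref{loc2} with $r=r_0$, and by \eqref{K},
\begin{equation}\label{tight}
\int_{|x|<r_0/s}(1+|x|^p)e^{nv_j}dx\le C .
\end{equation}
Let $\nu$ be the weak limit of $e^{nv_j}/\gamma$, and put
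$$\alpha=\int(1-H_a)\,d\nu=\lim_{R\to\infty}\lim_jm_j(Rs),\qquad \alpha'=\lim_{r\to0}\lim_jm_j(r)\le\alpha ,$$
the radii being chosen so that the limit measures do not charge the spheres. We use \eqref{loc2} twice: with $r=Rs$, letting $j\to\infty$ and then $R\to\infty$; and with fixed $r$, letting $j\to\infty$ and then $r\to0$. In both cases $A\to0$, by dominated convergence for the limit of $|\rho_j|$ at the corresponding scale. In both cases $Y_r\to\nu(\R^n)$, by \eqref{tight}. Hence
\begin{equation}\label{alg}
\alpha(2\beta-\alpha)=\alpha'(2\beta-\alpha')=\frac{2p}n\nu(\R^n),\qquad\text{and so}\qquad \alpha(2-\alpha)=\frac{2p}n\int H_a\,d\nu .
\end{equation}

We claim that $\alpha'=\alpha$. If $\alpha\le\beta$, this follows from \eqref{alg}. Otherwise choose $\theta>0$ with $\alpha>\beta+2\theta$. Let $r_j\le r_0$ be maximal such that $m_j\ge\beta+\theta$ on $[C_0s,r_j]$; then $r_j/s\to\infty$. On this interval $\phi_j(r)\le C-\theta\log(r/s)$. Summing \eqref{neck} over dyadic annuli gives
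$$m_j(Rs)-m_j(r_j)\le CR^{-n\theta}.$$
For large $R$ this forces $r_j=r_0$, and letting $R\to\infty$ proves the claim. Integrating $r\phi_j'=\beta-m_j$ and using the monotonicity of $m_j$, we now obtain
\begin{equation}\label{match}
\bar u_j=c_j+(\beta-\alpha+o(1))L,\qquad c_j:=\phi_j(s)\le C .
\end{equation}

\textbf{Step 3. The profile.} By \eqref{uphi} with $r=s$, Lemma \ref{bm} applies to $v_j$ on every ball, with these constants $c_j$. By \eqref{tight}, the concentration set $\Sigma$ lies in $\{H_a<1\}$. There are three cases.

\emph{Type 0: $\Sigma=\emptyset$ and $c_j\to-\infty$.} Then $\nu=0$ and $\mu_a(u_j)\to0$.

\emph{Type 1: $\Sigma=\emptyset$ and $c_j$ is bounded.} Then $v_j$ is locally bounded. For $|x|\le R/2$, formulas \eqref{rep} and \eqref{G} give
$$v_j(x)-v_j(0)=\frac1\gamma\int_{|y|<R}\log\frac{|y|}{|x-y|}(1-H_a)e^{nv_j}dy+O(|x|/R)+o(1).$$
So $v_j$ converges locally uniformly to a normal solution with total curvature $\gamma\alpha$. By \eqref{alg}, $\alpha<2$. Moreover $\phi_j(Rs)=c_j+\int_1^R(\beta-m_j(ts))\,dt/t$ is bounded from above independently of $R$, so $\alpha\ge\beta$.

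\emph{Type 2: $\Sigma\ne\emptyset$.} Then $c_j\to-\infty$ and $\nu$ is supported on $\Sigma$. Suppose that $z\in\Sigma\setminus\{0\}$. Apply \eqref{loc1} with $b=\exp_a(sz)$ and $r=\theta s$, where $\theta$ is small, so that $|XK_j|\le C\theta\lambda_j$. Letting $j\to\infty$ and then $\theta\to0$, we find $(1-H_a(z))\nu(\{z\})=2$. Then $\alpha\ge2$ and $\int H_a\,d\nu>0$, contrary to \eqref{alg}. Hence $\Sigma=\{0\}$, and \eqref{alg} gives $\alpha=2$ and $\nu=2\delta_0$.

\textbf{Step 4. Matching the bubbles.} Let $S$ be the set of points of type 1 or 2. By Lemma \ref{bm}, $u_j-\bar u_j$ is locally bounded in $M\setminus S$, and by \eqref{rep} so is its gradient. This gives (a). It also gives (b) outside $S$, since $K_j^+\le\lambda_j$. For $a\in S$, the limit of $\mu_a(u_j)$ lies between $\alpha>1$ and $\nu(\R^n)$, and $\nu(\R^n)\le n\beta^2/(2p)$ by \eqref{alg}.

Let $\xi=\lim(-\bar u_j/L)\in[0,\infty]$. By \eqref{match}, at a point of type 1 we have $\alpha=\beta+\xi<2$, and at a point of type 2 we have $\alpha=2\le\beta+\xi$. So all points of $S$ have the same type and the same mass
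$$\alpha=\min\{2,\beta+\xi\}.$$
Let $u_\infty=\lim u_j$, which is either finite on $M\setminus S$ or identically $-\infty$. Step 2 gives
$$K_je^{nu_j}\rightharpoonup\gamma\alpha\sum_{a\in S}\delta_a+(f-\tau\zeta)e^{nu_\infty}.$$
Therefore $\kappa\le\gamma\alpha|S|$, with equality exactly when $u_\infty\equiv-\infty$. Suppose that $S\neq\emptyset$. If $\alpha>\beta$, then $\xi>0$, so equality holds. Otherwise $\alpha=\min\{2,\beta\}$. In both cases $\gamma\alpha$ is given by \eqref{mass}. The limit of $\lambda_j\int e^{nu_j}$ is $\gamma|S|\nu(\R^n)$, which is computed from \eqref{alg}. This proves (c).

Finally, if $\kappa<|S|\Ls$, then either $u_\infty$ is finite, or $S\ne\emptyset$ and $\alpha<2$. In both cases $\xi<\infty$, which is (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{apriori}(a), Proposition \ref{blow} applies with $J=Z$ and $\zeta=0$. Only the case $S=\emptyset$ remains. There $u_j-\bar u_j$ converges uniformly, so in the identity
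$$\kappa=e^{n\bar u_j}\int K_je^{n(u_j-\bar u_j)}$$
the integral has a negative limit. Hence $\kappa<0$, and $u_j$ converges to a solution with $\lambda=0$. Two such solutions coincide, as one sees by testing the difference of the equations with the difference of the solutions.
\end{proof}

\section{Existence of solutions}\label{s4}

\begin{proof}[Proof of Theorem \ref{t2}]
Solutions are the zeros of
$$\mathcal F(u)=u-(P+1)^{-1}(u+Ke^{nu}-q),\qquad K=f-\tau\zeta+\lambda,$$
which is a compact perturbation of the identity on $C(M)$. Put $T_*=1+n\beta^2/(2p)$ and, for $S\subset J$,
$$\mathcal U_S=\Big\{u:\ \tfrac12<\mu_a(u)<T_*\ \text{ for }a\in S,\quad \mu_a(u)<\tfrac12\ \text{ for }a\in Z\setminus S\Big\}.$$

\textbf{Step 1. Local degrees.} Let $I\subset(-\infty,|S|\Ls)$ be a compact interval containing $-1$. Consider the solutions with $\tau\in[0,1]$ and $\kappa\in I$ which satisfy the non-strict version of the inequalities defining $\mathcal U_S$. For them $T\le C$. Arguing by contradiction with Proposition \ref{blow}(b) and (d), we see that for small $\lambda$ they all lie in $\mathcal U_S$ and satisfy $\bar u\ge-L^2$.

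Fix such a $\lambda$. By \eqref{loc2}, $e^{nu}$ is bounded in $L^1$ near the points of $S$. So a sequence of these solutions can concentrate, in the sense of Lemma \ref{bm}, only where $K>0$. This is excluded by the lower bound on $\bar u$. The solutions are therefore bounded in $C(M)$.

It follows that the Leray--Schauder degree $d_S$ of $\mathcal F$ in $\mathcal U_S$, intersected with a large ball, is well defined and does not depend on $(\tau,\kappa)\in[0,1]\times I$. Taking $\tau=0$ shows that it does not depend on $J\supset S$ either.

\textbf{Step 2. The total degree.} Take $\tau=1$ and $\kappa=-1$. If $J=\emptyset$, then $K<0$. There is exactly one solution, the minimizer of a strictly convex coercive functional, and $P-nKe^{nu}$ is positive. Hence $d_\emptyset=1$.

If $J\ne\emptyset$, the function $f-\zeta$ satisfies our hypotheses, with zero set $J$. By Propositions \ref{apriori}(a) and \ref{blow}(b), for small $\lambda$ every solution belongs to one of the disjoint sets $\mathcal U_S$, $S\subset J$. Fix $\lambda$ and let $\kappa$ vary in $(-\infty,-1]$. By Proposition \ref{apriori}(b), $T+Y\le C(\lambda)$. In particular there is no solution when $|\kappa|$ is large.

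Along any sequence of these solutions the concentration set lies in $\{K>0\}$, because $Y$ is bounded. So $u-\bar u$ is bounded on $\{K\le0\}$. Since $\int K^-e^{nu}\ge1$, the mean $\bar u$ is bounded from below, and Lemma \ref{bm} gives a bound in $C(M)$. By homotopy invariance the total degree vanishes:
$$\sum_{S\subset J}d_S=0\qquad\text{for every nonempty }J\subset Z .$$
By induction, $d_S=(-1)^{|S|}$ for all $S\subset Z$. Choosing $I$ to contain the given $\kappa$, and taking $\tau=0$, we obtain a solution of \eqref{eq} in $\mathcal U_S$ for every small $\lambda$. Proposition \ref{blow}(b) identifies its blow-up set with $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c}]
On the round sphere take $q=\Lambda/|S^n|$, and a function $f$ with a single zero $a$, equal to $-H$ in normal coordinates near $a$. Apply Theorems \ref{t2} and \ref{t1} with $S=\{a\}$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

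We take three facts from \cite{HM}. Normal solutions of \eqref{quad} exist for all $\Lambda\in[12\pi^2,16\pi^2)$. Every normal solution satisfies $v\le-\alpha\log|x|+C$ at infinity, where $\alpha=\Lambda/8\pi^2$. If $\alpha>3/2$, then $v+\alpha\log|x|$ is bounded at infinity.

Let $v$ be a normal solution with $\alpha\in[3/2,2)$. In this section $B$ is the unit ball, $K=1-|x|^2$, and
$$\nu=\frac{e^{4v}}{8\pi^2},\qquad \rho=K^+\nu,\qquad \sigma=K^-\nu,\qquad c=\int\frac{\sigma(z)}{|z|^2}dz .$$
Then $v=U-W+\text{const}$, where
$$U(x)=\int\log\frac1{|x-y|}\,\rho(y)dy,\qquad W(x)=\int\log\frac{|z|}{|x-z|}\,\sigma(z)dz .$$
Since $K\nu$ is integrable and $O(|x|^{-4})$, we have $\int|x-y|^{-1}|K|\nu\,dy\le C/(1+|x|)$. So we may integrate $\dv(XK\nu)$ and symmetrize as in \eqref{poh}, for constant $X$ and for $X=x$. Together with $\int K\nu=\alpha$, this gives
\begin{equation}\label{mom}
\int x\,\nu=0,\qquad \int|x|^2\nu=\alpha(2-\alpha)\le\frac34,\qquad \int\nu=\alpha(3-\alpha)\le\frac94 .
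\end{equation}

\subsection{Radial symmetry}

\begin{lemma}\label{num}
We have $|\nabla U(z)|\le\dfrac{39}{16|z|}$ for $|z|\ge1$, and $c<\dfrac2{15}$.
\end{lemma}

\begin{proof}
Let $|z|\ge1$ and $\eta=y\cdot z/|z|^2$. For $y\in B$ we have $|z-y|\ge|z|(1-\eta)$ and $1-|y|^2\le1-\eta^2$. By \eqref{mom},
$$|z||\nabla U(z)|\le\int_B(1+\eta)\nu\le\int_{\R^4}\Big(1+\frac\eta2\Big)^2\nu\le\frac94+\frac3{16}=\frac{39}{16}.$$

Suppose now that $c\ge2/15$, and write $\xi=|z|^2$. The inequality $1-\frac1\xi\le\frac{\xi-1}2+\frac\xi{16}$ and \eqref{mom} give $c\le\frac12\int\sigma+\frac3{64}$. Hence $\int\sigma>1/6$, and
$$\int|K|\nu=\alpha+2\int\sigma>\frac{11}6 .$$
For $|z|>1$ put $z^*=z/\xi$, $D=|z-y|^2$ and $D'=\xi|z^*-y|^2$. Then
$$D-D'=(\xi-1)K(y),\qquad D+D'=(\xi+1)(1+|y|^2)-4z\cdot y .$$
We use the inequality $\frac{\log D-\log D'}{D-D'}\ge\frac2{D+D'}$, then Cauchy--Schwarz and \eqref{mom}:
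$$v(z^*)-v(z)-\alpha\log|z|=\frac12\int K\log\frac D{D'}\,\nu\ge(\xi-1)\int\frac{K^2\nu}{D+D'}\ge\frac{\xi-1}{\xi+1}\cdot\frac{(11/6)^2}3 .$$
The change of variables $x=z^*$ and the bound $\alpha\ge3/2$ now give
$$\int_B|x|^2\nu\ge\int_{B^c}\psi(\xi)\nu,\qquad \psi(\xi):=\xi^{-2}\exp\Big(\frac{121}{27}\,\frac{\xi-1}{\xi+1}\Big).$$

We claim that $\psi(\xi)>\psi_0(\xi):=\frac{45}8\big(1-\frac1\xi\big)-\xi$ for $\xi\ge1$. The function $\log\psi$ is concave in $\log\xi\ge0$, with $\psi(1)=1$ and $\psi(4)=e^{121/45}/16>0.9$. So $\psi>0.9$ on $[1,4]$, whereas $\psi_0\le\frac{45}8-2\sqrt{45/8}<0.89$. On $[4,5]$ we have $\psi>14/25$ and $\psi_0\le7/32$. For $\xi\ge5$, $\psi_0$ is negative. The claim follows, and it yields the contradiction
$$\frac34\ge\int|x|^2\nu\ge\int_{B^c}(\xi+\psi)\nu>\frac{45}8c\ge\frac34 .\qedhere$$
\end{proof}

We measure the asymmetry of the negative part of the curvature by
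$$F(x)=W(x)+\frac c4|x|^2,\qquad \delta=\sup_B|\nabla F| .$$
We write $\Omega=(x_i\partial_j-x_j\partial_i)_{i<j}$, so that $|\Omega v|=|x\wedge\nabla v|$. This function is bounded.

\begin{lemma}\label{outer}
We have $\displaystyle\delta\le\frac43\sqrt c\,\Big(\int\sigma|\Omega U|^2\Big)^{1/2}$.
\end{lemma}

\begin{proof}
\textbf{Step 1. An inequality on $S^3$.} Fix a unit vector $e$. For $|x|<1$ and $z\in S^3$, set
$$k=\frac{(z-x)\cdot e}{|z-x|^2},\qquad \tilde k=k+\frac{x\cdot e}2,\qquad V=2k\,(z-x)-e .$$
Then $|V|=1$. Let $V^\top$ be the part of $V$ tangent to $S^3$, and let $\varphi=(1-|x|^2)k-x\cdot e$. Direct computation gives
$$\dv_zV=6k,\qquad z\cdot V=\varphi,\qquad z\cdot\nabla_zk=-\frac\varphi{|z-x|^2},\qquad x\cdot\nabla_xk=\frac\varphi{|z-x|^2}-k .$$
Since $\dv_{S^3}V^\top=\dv_zV-z\cdot(z\cdot\nabla_z)V-3z\cdot V$, we obtain
$$\dv_{S^3}V^\top=4k-2\varphi+\frac{1-|x|^2}{|z-x|^2}\varphi=(1-|x|^2)\,x\cdot\nabla_x\tilde k+(3+|x|^2)\tilde k .$$
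Let $h\in C^1(S^3)$ and $I=\int_{S^3}|\nabla h|$. Along a ray $x=t\theta$, $|\theta|=1$, the function $\Phi(t)=\int_{S^3}\tilde k\,h\,dz$ therefore satisfies
$$|t(1-t^2)\Phi'+(3+t^2)\Phi|\le I,\qquad 0\le t<1 .$$
Thus $|\Phi(0)|\le I/3$, and $|\Phi|$ decreases wherever it exceeds $I/3$. Hence $|\Phi|\le I/3$ on $[0,1)$.

Now $\nabla F(x)=\int\big(\frac{z-x}{|z-x|^2}+\frac x{2|z|^2}\big)\sigma(z)dz$ and $\Omega\sigma=4\sigma\,\Omega v$. Applying the last bound on each sphere $|z|=R>1$, we get
\begin{equation}\label{ang}
\delta\le\frac43\int\frac{\sigma|\Omega v|}{|z|}\le\frac43\sqrt c\,\Big(\int\sigma|\Omega v|^2\Big)^{1/2}.
\end{equation}

\textbf{Step 2. Energy.} Each component of $\mathbf1_{B_R}\Omega\sigma$ has zero integral, so its logarithmic energy is nonnegative. Its potential is the corresponding angular derivative of the potential of $\mathbf1_{B_R}\sigma$. These potentials are uniformly bounded and converge to $\Omega W$ as $R\to\infty$. Hence $\int\Omega\sigma\cdot\Omega W\ge0$, and
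$$\int\sigma|\Omega v|^2=\int\sigma\,\Omega v\cdot\Omega U-\frac14\int\Omega\sigma\cdot\Omega W\le\int\sigma\,\Omega v\cdot\Omega U .$$
By Cauchy--Schwarz, $\int\sigma|\Omega v|^2\le\int\sigma|\Omega U|^2$, and we conclude by \eqref{ang}.
\end{proof}

\begin{lemma}\label{inner}
With $l_0=2\delta/(1-c)$, we have $|\Omega U|\le l_0|\nabla U|$ on $\R^4$.
\end{lemma}

\begin{proof}
Write $\rho=\tilde Ke^{4U}$, where $\tilde K=CK^+e^{c|x|^2-4F}$. Fix a unit vector $e$ and $l>l_0$. Let $\Pi_l=\{x\cdot e<l\}$, and let $x^l$ be the reflection of $x$ in $\partial\Pi_l$. For $x\in\Pi_l$ we have $|x^l|^2-|x|^2=2l|x-x^l|$. If $x^l\in B$, then $x\in B$ and
$$\log\tilde K(x)-\log\tilde K(x^l)\ge\big(2l(1-c)-4\delta\big)|x-x^l|>0 .$$
So $\tilde K(x)\ge\tilde K(x^l)$ throughout $\Pi_l$. We claim that
\begin{equation}\label{mp}
\rho(x)\ge\rho(x^l)\quad\text{in }\Pi_l,\qquad\text{for all }l>l_0 .
\end{equation}
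This is trivial for $l\ge1$, and it is a closed condition on $l$. Suppose that it holds for some $l>l_0$. The two sides are not identical, because $\{\rho>0\}=B$ and $l>0$. The formula
$$U(x)-U(x^l)=\int_{\Pi_l}\log\frac{|x^l-y|}{|x-y|}\big(\rho(y)-\rho(y^l)\big)dy$$
then gives $U(x)>U(x^l)$ in $\Pi_l$, and $\partial_eU<0$ on $\partial\Pi_l$. Since $U\in C^1$ and $\overline B$ is compact, we have $U(x)\ge U(x^{l'})$ on $B\cap\Pi_{l'}$ for all $l'$ near $l$. Hence the condition is also open, and \eqref{mp} follows.

In particular, $\partial_eU(z)<0$ whenever $z\cdot e>l_0$. Suppose that $|z\wedge\nabla U(z)|>l_0|\nabla U(z)|$ at some $z$. Let $e$ be the direction of the component of $z$ orthogonal to $\nabla U(z)$. Then $z\cdot e>l_0$ and $\partial_eU(z)=0$, a contradiction.
\end{proof}

\begin{prop}\label{radial}
The function $v$ is radially symmetric.
\end{prop}

\begin{proof}
Lemmas \ref{num}, \ref{outer} and \ref{inner} give
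$$\delta\le\frac43\sqrt c\cdot\frac{2\delta}{1-c}\cdot\frac{39}{16}\sqrt c=\frac{13c}{2(1-c)}\,\delta .$$
The last factor is less than $1$ because $c<2/15$. So $\delta=0$ and $\Omega U=0$. Step 2 of Lemma \ref{outer} shows that $\sigma$ is radial. Hence so are $W$ and $v$.
\end{proof}

\subsection{Uniqueness}

The mean of $\log|x-y|$ over $|x|=e^t$ and $|y|=e^{t'}$ in $\R^4$ is
$$\mathcal K(t,t')=\max\{t,t'\}+\tfrac14e^{-2|t-t'|},$$
which is a convex function of class $C^1$ on $\R^2$.

\begin{proof}[Proof of Theorem \ref{t3}]
\textbf{Step 1. Proof of \eqref{cusp}.} Let $\alpha=3/2$ and $y(t)=\int_{|z|>e^t}\sigma$. The formula for $\mathcal K$ gives
$$v(e^t)=-\frac32t-\int_0^ty+C+o(1),\quad\text{as }t\to\infty .$$
Hence $-y'\sim\frac14e^{6t+4v}\sim\psi$, where $\psi$ is a constant multiple of $\exp(-4\int_0^ty)$. The function $\psi$ is decreasing and integrable, so it tends to $0$. From $\psi'=-4y\psi\sim4yy'$ we get $\psi\sim2y^2$. Therefore $(1/y)'\to2$ and $\psi\sim1/(2t^2)$, which is \eqref{cusp}.

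Now let $v_1,v_2$ be normal solutions with the same $\alpha\in[3/2,2)$. Both are radial, and $w=v_2-v_1$ is bounded, by \eqref{cusp} or by the facts recalled from \cite{HM}. Up to a constant, $w$ is the potential of $\rho_2-\sigma_2-\rho_1+\sigma_1$, which is integrable, has zero integral, and is $o(|x|^{-4})$. So $\nabla^iw=o(|x|^{-i})$ for $i=1,2,3$, and integration by parts gives
\begin{equation}\label{Ew}
\mathcal E(w):=\frac1{8\pi^2}\int|\Delta w|^2=\int w(\rho_2-\sigma_2-\rho_1+\sigma_1).
\end{equation}
Put $b_i=\int\sigma_i$ and $a_i=\int\rho_i=b_i+\alpha$.

\textbf{Step 2. A transport inequality.} Let $h_1$ and $h$ be the densities of the measures $\rho_1dx$ and $\frac{a_1}{a_2}\rho_2dx$ in the variable $t=\log|x|<0$. They have the same mass. With $\mathcal K$ acting as an integral operator,
$$\log h_1=\Psi-4\mathcal Kh_1,\qquad \Psi(t)=4t+\log(1-e^{2t})+c_1e^{2t}+\text{const},$$
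where $c_1=\int\sigma_1|z|^{-2}<1$. Expanding the logarithm shows that $\Psi$ is concave.

Let $\vartheta$ be the increasing map which transports $h_1$ to $h$. Both densities are comparable to $e^{4t}$ at $-\infty$ and to $|t|$ at $0$, so $\vartheta-t$ and $\log\vartheta'$ are bounded. We use $\log\vartheta'\le\vartheta'-1$, the concavity of $\Psi$ and the convexity of $\mathcal K$:
\begin{align*}
\int h\log h-\int h_1\log h_1&=-\int h_1\log\vartheta'\ge\int h_1'(\vartheta-t)=\int h_1\big(\Psi'-4(\mathcal Kh_1)'\big)(\vartheta-t)\\
&\ge\int\Psi(h-h_1)-2\int h\,\mathcal Kh+2\int h_1\mathcal Kh_1 .
\end{align*}
Equivalently, $\int h\log(h/h_1)\ge-2\int(h-h_1)\mathcal K(h-h_1)$. Let $\eta=\frac{a_1}{a_2}\rho_2-\rho_1$, and let $U_\eta$ be its logarithmic potential. Since $\rho_2=e^{4w}\rho_1$, the inequality reads
$$4\int w(\rho_1+\eta)-a_1\log\frac{a_2}{a_1}\ge2\mathcal E(U_\eta)\ge4\int w\eta-2\mathcal E(w),$$
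where the last step is $\mathcal E(U_\eta-w)\ge0$.

\textbf{Step 3. Conclusion.} Jensen's inequality gives $4\int w\sigma_1\le b_1\log(b_2/b_1)$, with equality only if $w$ is constant outside $B$. Combined with Step 2, this yields
$$4\int w(\rho_1-\sigma_1)+2\mathcal E(w)\ge a_1\log\frac{a_2}{a_1}-b_1\log\frac{b_2}{b_1}.$$
We add the same inequality with the indices exchanged. By \eqref{Ew},
$$0\ge(b_2-b_1)\Big(\log\frac{b_2}{b_2+\alpha}-\log\frac{b_1}{b_1+\alpha}\Big).$$
The right-hand side is positive unless $b_1=b_2$. So $b_1=b_2$ and equality holds in Jensen's inequality, which means that $w=0$ outside $B$. Uniqueness for the radial ordinary differential equation then gives $v_1=v_2$.
\end{proof}

\end{document}
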